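\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\PPP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Smirnov statistics]{A short proof of Ford's estimate
for generalized Smirnov statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof, with an explicit constant, of Ford's
uniform estimate for the probability that a uniform empirical distribution
function does not rise above a line.
\end{abstract}

\maketitle

\section{Introduction}

Write $F_n$ for the empirical distribution function of a sample
$U_1,\ldots,U_n$ of independent uniform points of $[0,1]$. For $u,v>0$, put
$$
Q_n(u,v)=\PPP\left(F_n(t)\le \frac{vt+u}{n}\ \text{ for all } t\in[0,1]\right),
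\qquad w=u+v-n.
$$
Thus $u/n$ and $w/n$ are the gaps between the line and $F_n$ at $t=0$ and
$t=1$. Smirnov's limit theorem \cite{Sm} says that
$Q_n(\lambda\sqrt n,n)\to 1-e^{-2\lambda^2}$ for fixed $\lambda>0$. For general
lines, the Koml\'os--Major--Tusn\'ady coupling \cite{KMT} leads to the
approximation $1-e^{-2uw/n}$, with an error that contains logarithms of $n$.
Motivated by his work on divisors \cite{Fdiv}, Ford \cite[Theorem 1]{F} proved
that the error is $O((u+w)/n)$, uniformly in all the parameters. (All
constants implied by $O$ and $\ll$ in this paper are absolute.)

Ford's proof applies an approximate reflection principle to a random walk with
exponential steps. The error in the reflection is a sum over the time of first
passage and an integral over the overshoot, and it is bounded in several ranges
by local estimates for gamma densities. An earlier proof, mentioned in
\cite{F}, extends the complex analytic method of Lauwerier \cite{Lau}. The
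version for general walks in \cite{Fwalk} is confined to $u,w=O(\sqrt n)$.

We prove the full theorem from one polynomial identity and its first two
derivatives. The argument uses no density estimates, no Stirling formula and no
splitting of sums into ranges, and it gives a numerical constant.

\begin{thm}\label{Q}
If $n\ge1$ and $u,v,w>0$, then
$$
\left|Q_n(u,v)-\left(1-e^{-2uw/n}\right)\right|\le \frac{6(u+w)}{n}.
$$
\end{thm}

The idea is to regard the sample as lying in $[u,n+w]$, and to compare it with
a sample from $[-u,n+w]$. The comparison is made at the \emph{last} crossing of
the line, where there is no overshoot. The likelihood ratio there is nearly
constant, and its deviation from a constant is controlled by a second moment
which can be computed exactly.

The passage from $u$ to $-u$ is a form of the reflection that underlies
\cite{F}. Likelihood ratio methods for the Smirnov statistic go back at least
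to Siegmund \cite{Sie} and Hu \cite{Hu}, and Massart \cite{Mas} bounded its
tail by comparing the terms of the exact formula with a first passage density.
Our likelihood ratio is the reciprocal of the reverse martingale
$(1+\lambda)^{-n}(1+\lambda/t)^{nF_n(t)}$ at the last crossing, with
$\lambda=2u/v$. Reeve \cite{Ree} used this martingale to bound crossing
probabilities from above. The step added here is the matching lower bound, which
comes from Lemmas \ref{point} and \ref{moment}. No result of these papers is
assumed.

\section{The last crossing}

Both samples are described by the same coefficients.

\begin{lem}\label{last}
Let $n\ge1$ and $w>0$. There are numbers $c_0,\ldots,c_n\ge0$, depending only
on $n$ and $w$, such that
\begin{align}
\sum_{j=0}^n c_j(j+x)^j&=(n+w+x)^n &&(x>0),\label{abel}\\
\sum_{u<j\le n}c_j(j-u)^j&=v^n\bigl(1-Q_n(u,v)\bigr)
&&(0<u<n,\ v=n+w-u).\label{cross}
\end{align}
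\end{lem}

\begin{proof}
Let $x>-n$. Given a point of the cube $[-x,n+w]^n$, sort its coordinates as
$\xi_1\le\cdots\le\xi_n$, and let $J$ be the largest $j$ with $\xi_j<j$, or $0$
if there is none. Then $J=j$ exactly when $j$ of the coordinates lie in
$[-x,j)$ and the other $n-j$, once sorted, are at least $j+1,\ldots,n$
respectively. The second condition defines a subset of $[j+1,n+w]^{n-j}$ whose
volume $V_j$ does not involve $x$; we take $V_n=1$. With $c_j=\binom nj V_j$,
it follows that
$$
\operatorname{Vol}\{J=j\}=c_j(j+x)^j \qquad (0\le j\le n,\ j+x>0).
$$
For $x>0$, summing over all $j$ gives \eqref{abel}.

For $x=-u$, the point $(u+vU_1,\ldots,u+vU_n)$ is uniform in the cube, which
has volume $v^n$. The inequality $nF_n(t)\le vt+u$ need only be checked at the
jumps of $F_n$, where it reads $j\le\xi_j$. So it fails somewhere if and only
if $J\ge1$, and in that case $J>\xi_J\ge u$. Summing over $j>u$ gives
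\eqref{cross}.
\end{proof}

We shall not need the values of the $c_j$. A theorem of Daniels \cite{Dan}
gives $c_j=\binom nj w(n+w-j)^{n-j-1}$, and then \eqref{abel} is Abel's
binomial identity \cite{Abel}, while \eqref{cross} is the exact formula of Pyke
\cite{Pyke} and Dwass \cite{Dw}.

From now on let $0<u<n$ and $m=n+u+w$. By \eqref{abel} with $x=u$, we may let
$J$ be a random variable with
$$
\PPP(J=j)=\frac{c_j(j+u)^j}{m^n}\qquad(0\le j\le n).
$$
(This is a quasi-binomial law in the sense of Consul \cite{Con}.) Put
$$
Y=\frac{2u}{J+u},\qquad \eta=\frac{2u}{n+u},\qquad
g(y)=\begin{cases}(1-y)^{u(2/y-1)}&(0<y<1),\\ 0&(y\ge1).\end{cases}
$$
Then $Y\ge\eta$ and $0<\eta<1$. Also, $g(Y)$ equals
$\bigl(\frac{J-u}{J+u}\bigr)^J$ when $J>u$ and vanishes otherwise. Hence
\eqref{cross} becomes
\begin{equation}\label{ratio}
1-Q_n(u,v)=\left(\frac mv\right)^n\EE\,g(Y)=A\,\EE\,\frac{g(Y)}{g(\eta)},
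\end{equation}
where
\begin{equation}\label{A}
A=\left(\frac mv\right)^n g(\eta)
=\left(\frac{n+w+u}{n+w-u}\cdot\frac{n-u}{n+u}\right)^n.
\end{equation}
Theorem \ref{Q} will follow from a two-sided bound with a relative error.

\begin{thm}\label{R}
If $n\ge1$, $0<u<n$ and $w>0$, then
$$
(1-\eps)A\le 1-Q_n(u,v)\le A,\qquad\text{where}\quad
\eps=\frac{4w}{n-u}\left(1+\frac{u(2u+w)}{n}\right).
$$
\end{thm}

\section{Estimates for $g(Y)$}

We bound $g(y)$ below by a linear function of $y^2$, and then compute
$\EE\,Y^2$.

\begin{lem}\label{point}
For all $y\ge\eta$,
$$
1-(u+1)\frac{y^2-\eta^2}{1-\eta^2}\le\frac{g(y)}{g(\eta)}\le1.
$$
\end{lem}

\begin{proof}
If $y\ge1$, the left side is negative and $g(y)=0$. For $0<y<1$, the series for
$\log(1-y)$ gives
$$
-\log g(y)=2u+u\sum_{k\ge2}\frac{k-1}{k(k+1)}\,y^k,
$$
so that
$$
0\le-(\log g)'(y)\le\frac{uy}{1-y}\le(u+1)\frac{2y}{1-y^2}.
$$
Integrating from $\eta$ to $y$ and then using Bernoulli's inequality, we get
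\[
1\ge\frac{g(y)}{g(\eta)}\ge\left(\frac{1-y^2}{1-\eta^2}\right)^{u+1}
\ge1-(u+1)\frac{y^2-\eta^2}{1-\eta^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{moment}
The second moment of $Y$ is given by
$$
\frac{u+1}{4}\,\EE\,Y^2=\frac wm+\frac{u(u+w)(u+w+1)}{m^2}.
$$
\end{lem}

\begin{proof}
Differentiating \eqref{abel} once and twice at $x=u$ gives
$$
\EE\,\frac{J}{J+u}=\frac nm,\qquad
\EE\,\frac{J(J-1)}{(J+u)^2}=\frac{n(n-1)}{m^2}.
$$
Take expectations in the identity
$$
\frac{u+1}{4}\,Y^2=\frac{u^2(u+1)}{(J+u)^2}
=u+1-(2u+1)\frac{J}{J+u}+u\,\frac{J(J-1)}{(J+u)^2},
$$
and substitute $n=m-(u+w)$.
\end{proof}

\section{Proof of Theorem \ref{R}}

By \eqref{ratio} and Lemma \ref{point}, it is enough to show that
$(u+1)\EE(Y^2-\eta^2)\le\eps(1-\eta^2)$. Since $m\ge n+u$, we have
$\eta\ge 2u/m$, and Lemma \ref{moment} yields
$$
(u+1)\,\EE(Y^2-\eta^2)\le\frac{4w}{m}+\frac{4uw(2u+w+1)}{m^2}
\le 4w\,\frac{n+2u+u(2u+w)}{(n+u)^2}.
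$$
Dividing the right side by $1-\eta^2=(n-u)(n+3u)/(n+u)^2$ leaves at most
$\eps$. \qed

\section{Proof of Theorem \ref{Q}}

Put $\delta=(u+w)/n$ and $z=2uw/n$. The claim is trivial unless
$\delta\le1/6$, which we now assume. Apply the mean value theorem to
$\log\frac{x+u}{x-u}$ on $[n,n+w]$. By \eqref{A}, this gives
\begin{equation}\label{theta}
A=e^{-\theta z},\qquad \theta=\frac{n^2}{x^2-u^2}
\quad\text{for some }x\in[n,n+w].
\end{equation}
Thus $1-\delta^2\le1/\theta\le(1+\delta)^2$, whence $|\log\theta|\le2\delta$
and $\theta\ge1/2$. The derivative of $s\mapsto\exp(-ze^s)$ is at most $1/e$ in
absolute value, so
$$
|A-e^{-z}|\le 2\delta/e\le\delta.
$$
Also, both $1+z/2$ and $z$ are at most $e^{z/2}$, so
$$
\eps A\le\frac{4w(1+z/2)+4uz}{n-u}\,e^{-z/2}\le\frac{4(u+w)}{n-u}\le5\delta.
$$
Theorem \ref{R} now gives
$|1-Q_n(u,v)-e^{-z}|\le\eps A+|A-e^{-z}|\le6\delta$. \qed

\medskip
\noindent{\bf Remark.}
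Theorem \ref{R} also implies Ford's refined estimate \cite[Theorem 2]{F}. Let
$1\le u,w\le n/10$, and keep the notation $\delta$, $z$. Let $b\in[0,w]$ solve
$(n+w)^ne^{-w}=(n-w+b)^ne^{w-b}$. That estimate is
$$
1-Q_n(u,v)=B+O\left(\left(\delta+\frac{uw^2}{n^2}\right)e^{-uw/v}\right),
\qquad B=\left(1-\frac{u(2w-b)}{(n-w+b)v}\right)^n.
$$
The equation for $b$ says that $n$ is the logarithmic mean of $n-w+b$ and
$n+w$. This is at least their geometric mean, so $b\le w^2/n$. The mean value
theorem for $\log\frac{x}{x-u}$ on $[n-w+b,n+w]$ gives
$$
B=e^{-\theta'z},\qquad
\theta'=\left(1-\frac b{2w}\right)\frac{n^2}{x(x-u)}
\quad\text{for some }x\in[n-w,n+w].
$$
Formula \eqref{theta} still holds. Both $\theta$ and $\theta'$ are
$1+O(\delta)$, and both are at least $0.95/1.21>3/4$. Since $uw/v\le5z/9$, we
conclude that
$$
|1-Q_n(u,v)-B|\le\eps A+|A-B|\ll\delta(1+z)e^{-3z/4}\ll\delta e^{-uw/v}.
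$$
This proves the refined estimate, and shows that the term $uw^2/n^2$ may be
omitted from it.

\end{document}
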